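\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\allowdisplaybreaks

\begin{document}

\title{Fundamental Limits of Secret Sharing for Access Structures of Large Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work determines the optimal share sizes of perfect secret sharing when the minimal qualified sets form no short cycle. Even for graphs, exact answers were known only for trees and for special families. We consider access structures in which each user belongs to at most $d$ minimal qualified sets, of arbitrary sizes. There are two main contributions. The first is a linear scheme, called the \emph{reusable key scheme}, which works for every access structure. Its information ratio is at most $(d+1)/2$, so Stinson's bound for graphs holds in general. The second is an information theoretic converse, which resembles the recursive exchange argument that Yan and Tuninetti used for coded caching with colluding users. The two bounds coincide whenever the girth is at least $2d+4$. They then give the entire region of achievable share sizes, over all linear and nonlinear schemes, as an explicit polyhedron. For linear schemes, girth five suffices and girth four does not. In particular, every $d$-regular access structure of girth at least $2d+4$ has information ratio exactly $(d+1)/2$, and the ratio of a random $d$-regular graph converges to the same value.
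\end{abstract}

\section{Introduction}

Secret sharing protects a message against coalitions of users~\cite{Shamir,Blakley,ISN}. A dealer holds a secret and gives one share to each of $K$ users. Certain sets of users, called \emph{qualified}, must be able to recover the secret. Every other set must learn nothing about it, even if its members pool their shares. The family of qualified sets is the \emph{access structure}. Its \emph{information ratio} is the smallest possible size of the largest share, measured in units of the secret size. For general access structures the known schemes have exponential size, while the bounds in~\cite{Csirmaz97,Williamson} grow at most linearly in $K$. Exact values are known for few infinite families.

Most exact results concern graphs, that is, access structures whose minimal qualified sets are pairs. Stinson~\cite{Stinson} covered the edges by stars and achieved the ratio $(d+1)/2$ for maximum degree $d$. Van Dijk~\cite{vanDijk} and Blundo \emph{et al.}~\cite{Blundo} showed that this value is tight for a recursively built family of $d$-regular graphs. Smaller examples were found by Gyarmati and Ligeti~\cite{GL}. Short cycles can make the bound loose. A complete bipartite graph has ratio $1$, and the $d$-dimensional cube has ratio $d/2$ for $d\geq2$~\cite{Cube}.

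This raises the question of what the optimum is when there are no short cycles. Csirmaz and Tardos~\cite{CT} proved that star covers give the information ratio of every tree, which is always below $2$. Lu and Fu~\cite{LuFu} found the optimal average share size of trees. Csirmaz and Ligeti~\cite{CL09} treated graphs of girth at least six in which no two vertices of degree three or more are adjacent, and again the ratio is below $2$. These results supported a conjecture that large girth forces a bounded ratio. Csirmaz and Ligeti~\cite{CL19}, in the work closest to ours, refuted it by finding graphs of arbitrarily large girth in an extension of van Dijk's family. Their converse follows the recursive construction of that family, and so it does not apply to an arbitrary graph of large girth. To the best of our knowledge, the problem has remained open even for cubic graphs. For minimal sets of size three or more there are upper bounds obtained by decomposition~\cite{Stinson,PS}, but we know of no counterpart of the theorem on trees.

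Our approach has a parallel in a different subject. Yan and Tuninetti~\cite{YT} studied coded caching in which the demands must stay hidden from every set of colluding users. In their scheme, each user stores a key, formed as a linear combination before the demands are known, and the same key serves every demand. Their converse, which generalizes an argument in~\cite{Kamath}, pairs an entropy term that contains the transmitted signal with a term that contains a larger coalition but no signal. Privacy against collusion and submodularity then yield one more decoded file. The terms that remain have the same form as before, so the exchange can be repeated.

In this paper both ideas have analogues in secret sharing. The minimal qualified sets that contain a user play the role of its possible demands. In the converse, the share of one user plays the role of the signal for another.

\subsection{Paper Contributions}
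Our results are the following.
\begin{itemize}
\item We give a scheme for every access structure. It achieves all share sizes in an explicit polyhedron $\cP$, and in particular the ratio $(d+1)/2$. For graphs it performs as well as star covers. When each user lies in $d\geq2$ minimal sets of size $r\geq3$, it improves on the ratio $((r-1)d+1)/r$ of the star decomposition.

\item We prove that no scheme, linear or not, achieves a point outside $\cP$ when the girth is at least $2d+4$. An exchange step similar to that of~\cite{YT} is run on many coalitions at once, in an order given by an edge coloring. Large girth keeps the required coalitions unqualified throughout.

\item We obtain the exact region of share sizes for all such access structures. This class includes all trees and all acyclic access structures, whatever their degrees. The information ratio is then computable in polynomial time from the list of minimal sets. For linear schemes the same region is optimal as soon as the girth is five.
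\end{itemize}
For nonlinear schemes and girth between $5$ and $2d+3$, we do not determine the region.

\subsection{Paper Organization}
Section~\ref{sec:model} defines the problem. Section~\ref{sec:scheme} describes the reusable key scheme. Section~\ref{sec:converse} proves the converse and states the optimality results. Section~\ref{sec:compare} compares the scheme with earlier constructions, and Section~\ref{sec:conclusion} concludes. Supporting proofs are in the Appendix.

\subsection{Notation}
We write $[n]:=\{1,\ldots,n\}$ and $[0:n]:=\{0,\ldots,n\}$, with $[0]:=\emptyset$. The field with $q$ elements is $\mathbb{F}_q$. For a set of users $\cS$, we write $Z_\cS:=(Z_k:k\in\cS)$. All random variables take finitely many values.

\section{System Model}\label{sec:model}

An access structure on the users $[K]$ is given by a family $\cE$ of \emph{minimal sets}, none of which contains another. A set of users is \emph{qualified} if it contains a member of $\cE$, and \emph{unqualified} otherwise. A user who is qualified alone can simply be given the secret, and a user in no minimal set needs no share. We therefore assume that every minimal set has at least two members and that every user lies in some minimal set.

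The \emph{degree} of a user is the number of minimal sets that contain it. Throughout, $d$ is an upper bound on the degrees. The structure is \emph{$d$-regular} if all degrees equal $d$.

A scheme consists of a secret $W$ with $H(W)>0$ and shares $Z_1,\ldots,Z_K$ such that
\begin{align}
\text{[Correctness]}\qquad &H(W\,|\,Z_e)=0, &&\forall\, e\in\cE,\label{eq:correct}\\
\text{[Privacy]}\qquad &I(W;Z_\cS)=0, &&\forall\ \text{unqualified}\ \cS\subseteq[K].\label{eq:privacy}
\end{align}
The scheme is \emph{linear} if the secret and the shares are linear functions of a uniformly distributed vector over a finite field. The secret may consist of any number of field elements.

\begin{definition}
A vector $(M_1,\ldots,M_K)$ is \emph{achievable} if some scheme satisfies $H(Z_k)\leq M_kH(W)$ for all $k\in[K]$. The closure of the set of achievable vectors is denoted by $\cM^*$. The corresponding region for linear schemes is $\cM^*_{\rm lin}$. The \emph{information ratio} is the minimum of $\max_kM_k$ over $\cM^*$. The \emph{average information ratio} is the minimum of $\frac1K\sum_kM_k$ over $\cM^*$.
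\end{definition}

\begin{definition}
A \emph{cycle} of length $m\geq2$ consists of distinct users $k_1,\ldots,k_m$ and distinct minimal sets $e_1,\ldots,e_m$ such that $k_i,k_{i+1}\in e_i$ for all $i\in[m]$, where $k_{m+1}:=k_1$. The \emph{girth} is the least length of a cycle. It is infinite if there is no cycle.
\end{definition}

For graphs, this is the usual notion of girth.

\section{Reusable Key Scheme}\label{sec:scheme}

We first state the performance of the scheme. We then explain it on a small example and give the general construction.

\subsection{Main Results}

Let $\cP$ be the set of vectors $(M_1,\ldots,M_K)$ for which there are nonnegative numbers $c_k$ and $f_{k,e}$, for $k\in e\in\cE$, such that
\begin{subequations}\label{eq:P}
\begin{align}
M_k&\geq c_k+\sum_{e\ni k}f_{k,e}, &&\forall\, k\in[K],\label{eq:Pa}\\
c_k+f_{k,e}&\geq1, &&\forall\, e\in\cE,\ k\in e,\label{eq:Pb}\\
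f_{j,e}+f_{k,e}&\geq1, &&\forall\, e\in\cE,\ j,k\in e,\ j\neq k.\label{eq:Pc}
\end{align}
\end{subequations}
Here $c_k$ is the size of the key of user $k$, and $f_{k,e}$ is the extra amount that this user stores for the set $e$.

\begin{theorem}\label{thm:ach}
For every access structure, $\cP\subseteq\cM^*_{\rm lin}$. Moreover, the ratio $(d+1)/2$ is achieved with a secret of two field elements.
\end{theorem}

\subsection{The scheme for an example with $K=6$}\label{sec:example}

Let
\begin{equation}
\cE=\big\{\{1,2,3\},\{1,4\},\{2,5\},\{3,6\}\big\}.\label{eq:example}
\end{equation}
The secret is a uniformly random polynomial $W(\xi)$ of degree at most one over $\mathbb{F}_7$. The dealer draws an independent uniform key $R_k\in\mathbb{F}_7$ for each user. For each $e\in\cE$, it then draws polynomials $P_{k,e}$ of degree at most one, called \emph{pieces}, uniformly subject to
\begin{equation}
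\sum_{k\in e}P_{k,e}=W,\qquad P_{k,e}(k)=R_k\quad\forall\,k\in e.
\end{equation}
User $k$ receives its own pieces. They all take the same value at the point $k$. Hence each of users $1,2,3$ stores three symbols instead of four, and the ratio is $3/2$.

Consider the coalition $\{3,4,5\}$, and suppose that the secret changes by a polynomial $\Delta$. In the three pairs, add $\Delta$ to the pieces of users $1,2,6$. This changes their keys by $\Delta(1),\Delta(2),\Delta(6)$. In the triple, the pieces of users $1$ and $2$ must then change by $\Delta+\lambda(\xi-1)$ and $\Delta+\mu(\xi-2)$ for some $\lambda,\mu$. Since $\xi-1$ and $\xi-2$ are linearly independent, we can choose $\lambda,\mu$ so that these two changes add up to $\Delta$. The coalition sees no change, so it learns nothing about $W$.

\subsection{The General Scheme}

Fix a solution of~\eqref{eq:P} and a positive integer $B$. Replace each $c_k$ and $f_{k,e}$ by its minimum with $1$, and round it up to a multiple of $1/B$. Conditions~\eqref{eq:Pb} and~\eqref{eq:Pc} still hold. The right side of~\eqref{eq:Pa} grows by at most $(d+1)/B$.

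Take a prime power $q\geq KB$ and distinct points $\alpha_{k,i}\in\mathbb{F}_q$, for $k\in[K]$ and $i\in[B]$. Let $\mathcal{Q}$ be the space of polynomials of degree less than $B$. For $k\in e$, define
\begin{equation}
n_{k,e}:=(1-f_{k,e})B,\qquad
\mathcal{Q}_{k,e}:=\{Q\in\mathcal{Q}:Q(\alpha_{k,i})=0\ \ \forall\,i\in[n_{k,e}]\}.
\end{equation}
For distinct $j,k\in e$, we claim that
\begin{equation}
\mathcal{Q}_{j,e}+\mathcal{Q}_{k,e}=\mathcal{Q}.\label{eq:span}
\end{equation}
Indeed, $n_{j,e}+n_{k,e}\leq B$ by~\eqref{eq:Pc}. Given $Q\in\mathcal{Q}$, interpolation provides $Q'\in\mathcal{Q}$ that vanishes at the first $n_{j,e}$ points of user $j$ and agrees with $Q$ at the first $n_{k,e}$ points of user $k$. Then $Q'\in\mathcal{Q}_{j,e}$ and $Q-Q'\in\mathcal{Q}_{k,e}$.

\paragraph*{Key Phase}
The secret $W$ is uniform over $\mathcal{Q}$. Independently of it, the dealer draws independent uniform symbols $R_{k,i}\in\mathbb{F}_q$, for $k\in[K]$ and $i\in[c_kB]$.

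\paragraph*{Sharing Phase}
For each $e\in\cE$ separately, the dealer draws pieces $P_{k,e}\in\mathcal{Q}$, $k\in e$, uniformly among the solutions of
\begin{subequations}\label{eq:pieces}
\begin{align}
P_{k,e}(\alpha_{k,i})&=R_{k,i},\qquad\forall\,k\in e,\ i\in[n_{k,e}],\label{eq:keycond}\\
\sum_{k\in e}P_{k,e}&=W.\label{eq:sumcond}
\end{align}
\end{subequations}
The keys are long enough, because $n_{k,e}\leq c_kB$ by~\eqref{eq:Pb}. A solution always exists: first satisfy~\eqref{eq:keycond}, and then use~\eqref{eq:span} to adjust two of the pieces so that~\eqref{eq:sumcond} holds. The share of user $k$ is
\begin{equation}
Z_k=\Big(\big(R_{k,i}:i\in[c_kB]\big),\ \big(P_{k,e}(\alpha_{k,i}):e\ni k,\ n_{k,e}<i\leq B\big)\Big).\label{eq:share}
\end{equation}

\paragraph*{Proof of Correctness}
By~\eqref{eq:keycond} and~\eqref{eq:share}, user $k$ knows $B$ values of $P_{k,e}$, and hence the whole polynomial. The members of $e$ recover $W$ from~\eqref{eq:sumcond}.

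\paragraph*{Proof of Privacy}
The tuples of secret, keys and pieces that satisfy~\eqref{eq:pieces} for all $e$ form a vector space $\mathcal{T}$. Every choice of the secret and the keys extends to the same number of such tuples. The dealer's tuple is therefore uniform over $\mathcal{T}$, and the scheme is linear.

Fix an unqualified set $\cS$ and a polynomial $\Delta\in\mathcal{Q}$. We construct an element of $\mathcal{T}$ with secret $\Delta$ in which all keys and pieces of the users in $\cS$ are zero. For $k\notin\cS$, set $R_{k,i}=\Delta(\alpha_{k,i})$. Condition~\eqref{eq:keycond} for such a user then reads $P_{k,e}\in\Delta+\mathcal{Q}_{k,e}$. Each $e\in\cE$ has at least one member outside $\cS$, so there are two cases.
\begin{enumerate}
\item If $e\setminus\cS=\{k\}$, take $P_{k,e}=\Delta$.
\item If $|e\setminus\cS|\geq2$, start with $P_{k,e}=\Delta$ for all $k\in e\setminus\cS$. By~\eqref{eq:span}, two of these pieces can be moved within their cosets so that the sum becomes $\Delta$.
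\end{enumerate}
Adding this element is a bijection of $\mathcal{T}$ that fixes $Z_\cS$ and changes $W$ by $\Delta$. Since $\Delta$ is arbitrary, $W$ is uniform given $Z_\cS$. This proves~\eqref{eq:privacy}.

\paragraph*{Performance}
The secret has $B$ symbols, and $Z_k$ has $(c_k+\sum_{e\ni k}f_{k,e})B$ symbols. Letting $B\to\infty$ gives $\cP\subseteq\cM^*_{\rm lin}$. The choice $B=2$ and $c_k=f_{k,e}=1/2$ gives the ratio $(d+1)/2$. This completes the proof of Theorem~\ref{thm:ach}.

\begin{remark}[Relation to star covers]\label{rem:stars}
For a graph, the same share sizes follow from Stinson's construction~\cite{Stinson}. Assume that all $f_{k,e}\leq1$. Use nested stars centered at $k$, of total weight at most $c_k$, to cover each edge $e\ni k$ with weight $1-f_{k,e}$. Give the single edge $e=\{j,k\}$ the remaining weight $f_{j,e}+f_{k,e}-1$. The total weight on user $k$ is then at most $c_k+\sum_{e\ni k}f_{k,e}$.

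The gain appears for larger sets. A cover by stars lets only one member of $e$ reuse its key on a given part of the secret. In our scheme, all members of $e$ can reuse half of their pieces at the same time.
\end{remark}

\section{Converse and Optimality}\label{sec:converse}

Fix an arbitrary scheme, and put $M_k:=H(Z_k)/H(W)$. For a user $k$ and a set of users $\cC$, define
\begin{equation}
h(k\,|\,\cC):=\frac{H(Z_k\,|\,Z_\cC,W)}{H(W)}.
\end{equation}
This quantity lies between $0$ and $M_k$, and it does not increase when $\cC$ grows. The next lemma resembles the exchange step of~\cite{YT}. Its first part is a standard inequality of the entropy method~\cite{Capocelli,Csirmaz97}. The proof is in Appendix~\ref{app:exchange}.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $x\in e\in\cE$. Suppose that $\cC\cup\{x\}$ and $\cC\cup(e\setminus\{x\})$ are both unqualified. Then
\begin{equation}
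h(x\,|\,\cC)\geq h\big(x\,|\,\cC\cup(e\setminus\{x\})\big)+1.\label{eq:single}
\end{equation}
If, in addition, $y\in e\setminus\{x\}$ and $e\setminus\{x,y\}\subseteq\cC\subseteq\cC'$, then
\begin{equation}
h(x\,|\,\cC)+h(y\,|\,\cC')\geq h(x\,|\,\cC')+h\big(y\,|\,\cC'\cup\{x\}\big)+1.\label{eq:pair}
\end{equation}
\end{lemma}

\subsection{Example of converse for $K=6$}

For the access structure in~\eqref{eq:example}, we have
\begin{subequations}
\begin{align}
M_1+M_2&\geq h(1\,|\,\emptyset)+h(2\,|\,\emptyset)\\
&\stackrel{(a)}{\geq}h(1\,|\,\emptyset)+h(2\,|\,\{5\})+1\\
&\geq h(1\,|\,\{3\})+h(2\,|\,\{3,5\})+1\\
&\stackrel{(b)}{\geq}h(1\,|\,\{3,5\})+h(2\,|\,\{1,3,5\})+2\\
&\stackrel{(c)}{\geq}3,
\end{align}
\end{subequations}
where $(a)$ is~\eqref{eq:single} with $e=\{2,5\}$; $(b)$ is~\eqref{eq:pair} with $e=\{1,2,3\}$; and $(c)$ is~\eqref{eq:single} with $e=\{1,4\}$, which applies because $\{1,3,5\}$ and $\{3,4,5\}$ are unqualified. Thus the ratio $3/2$ of Section~\ref{sec:example} is optimal. This is the bound of~\cite{Capocelli} for a path on four users, written in a form that can be iterated.

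\begin{remark}[Why the step can be repeated]
Step $(b)$ gains one unit and returns one term for each of users $1$ and $2$. Either term can take part in another exchange, through another minimal set. User $2$ acts as the signal and is never added to a coalition. Hence the set $\{1,2,3\}$ is never completed, however the coalitions are merged later, provided that no cycle leads back to user $2$.
\end{remark}

\subsection{New Converse Bound}

Nonnegative numbers $w_k$, $a_{k,e}$ and $b_{e,\{j,k\}}$, where $j,k$ are distinct members of $e$, are called \emph{admissible} if
\begin{subequations}\label{eq:dual}
\begin{align}
\sum_{e\ni k}a_{k,e}&\leq w_k, &&\forall\,k\in[K],\label{eq:duala}\\
a_{k,e}+\sum_{j\in e\setminus\{k\}}b_{e,\{j,k\}}&\leq w_k, &&\forall\,e\in\cE,\ k\in e.\label{eq:dualb}
\end{align}
\end{subequations}
Let $A$ be the sum of all the $a_{k,e}$, and let $L$ be the sum of all the $b_{e,\{j,k\}}$. From admissible integers we build a schedule of exchanges as follows.

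\paragraph*{Copies and marks}
Create $w_k$ \emph{left copies} and $w_k$ \emph{right copies} of each user $k$. Write $k(u)$ for the user of whom $u$ is a copy. On each side, \emph{mark} exactly $a_{k,e}$ copies of $k$ with the set $e$, giving each copy at most one mark. This is possible by~\eqref{eq:duala}.

\paragraph*{Links}
For each $e\in\cE$ and each ordered pair $(j,k)$ of distinct members of $e$, draw $b_{e,\{j,k\}}$ \emph{links} from left copies of $j$ to right copies of $k$, and label them $e$. By~\eqref{eq:dualb}, the endpoints can be chosen so that
\begin{equation}
\text{at each copy, a given minimal set occurs at most once as a mark or a label.}\label{eq:once}
\end{equation}
There are $2A$ marks and $2L$ links. By~\eqref{eq:once}, the links form a bipartite multigraph of maximum degree at most $d$. K\"onig's theorem~\cite{Konig} states that the edges of such a multigraph can be colored with $d$ colors so that edges of equal color share no endpoint. Fix such a coloring, with colors in $[d]$.

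\paragraph*{Coalitions}
Each copy $u$ holds a set of users $\cC_u^{(t)}$ after round $t\in[0:d]$. In round $0$, a right copy $v$ with mark $e$ receives $\cC_v^{(0)}:=e\setminus\{k(v)\}$. All other copies receive the empty set.

In round $t\in[d]$, consider each link of color $t$. Let it have label $e$, and let it join a left copy $u$ of $x$ to a right copy $v$ of $y$. Set
\begin{equation}
\cC_u^{(t)}:=\cC_u^{(t-1)}\cup\cC_v^{(t-1)}\cup(e\setminus\{x,y\}),\qquad
\cC_v^{(t)}:=\cC_u^{(t)}\cup\{x\}.\label{eq:update}
\end{equation}
A copy with no link of color $t$ keeps its previous set.

The girth enters only through the following lemma, which is proved in Appendix~\ref{app:girth}.

\begin{lemma}\label{lem:girth}
Suppose that the girth is at least $2d+4$. Let $t\in[0:d]$, and let $u$ be a left copy of $x$. Let $e\ni x$ be a minimal set that is not the label of a link at $u$ of color at most $t$. Then $\cC_u^{(t)}\cup(e\setminus\{z\})$ is unqualified for every $z\in e$.
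\end{lemma}

We can now state the converse.

\begin{theorem}\label{thm:converse}
If the girth is at least $2d+4$, then every scheme satisfies
\begin{equation}
\sum_{k\in[K]}w_kM_k\geq A+L\label{eq:converse}
\end{equation}
for all admissible rational numbers $w_k$, $a_{k,e}$, $b_{e,\{j,k\}}$.
\end{theorem}

\begin{IEEEproof}
After scaling, we may assume that the numbers are integers. Build the schedule above, and define
\begin{equation}
\Phi_t:=\sum_u h\big(k(u)\,|\,\cC_u^{(t)}\big),\qquad t\in[0:d],
\end{equation}
where the sum is over all copies. We show that each mark and each link accounts for one unit.

\emph{Right marks.} Let $v$ be a right copy of $y$ with mark $e$. Both $\{y\}$ and $e\setminus\{y\}$ are unqualified, so~\eqref{eq:single} gives $M_y\geq h(y\,|\,\cC_v^{(0)})+1$. Every other term of $\Phi_0$ is at most the corresponding $M_k$. Hence
\begin{equation}
2\sum_kw_kM_k\geq\Phi_0+A.\label{eq:start}
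\end{equation}

\emph{Links.} Consider a link of color $t$, with the notation of~\eqref{eq:update}. Put $\cC:=\cC_u^{(t-1)}\cup(e\setminus\{x,y\})$ and $\cC':=\cC_u^{(t)}$. Then
\begin{equation}
\cC\cup\{x\}=\cC_u^{(t-1)}\cup(e\setminus\{y\}),\qquad
\cC\cup(e\setminus\{x\})=\cC_u^{(t-1)}\cup(e\setminus\{x\}).
\end{equation}
Both sets are unqualified, by~\eqref{eq:once} and Lemma~\ref{lem:girth} for round $t-1$. Therefore
\begin{subequations}
\begin{align}
h\big(x\,|\,\cC_u^{(t-1)}\big)+h\big(y\,|\,\cC_v^{(t-1)}\big)
&\stackrel{(a)}{\geq}h(x\,|\,\cC)+h(y\,|\,\cC')\\
&\stackrel{(b)}{\geq}h\big(x\,|\,\cC_u^{(t)}\big)+h\big(y\,|\,\cC_v^{(t)}\big)+1,
\end{align}
\end{subequations}
where $(a)$ holds because conditioning does not increase entropy, and $(b)$ follows from~\eqref{eq:pair} and~\eqref{eq:update}. Links of equal color share no endpoint, so $\Phi_{t-1}-\Phi_t$ is at least the number of links of color $t$. Summing over $t$ gives
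\begin{equation}
\Phi_0\geq\Phi_d+2L.\label{eq:middle}
\end{equation}

\emph{Left marks.} Let $u$ be a left copy of $x$ with mark $e$. By~\eqref{eq:once}, Lemma~\ref{lem:girth} applies with $t=d$. The choice $z=x$ shows that $\cC_u^{(d)}\cup(e\setminus\{x\})$ is unqualified. Any other choice of $z$ shows that $\cC_u^{(d)}\cup\{x\}$ is unqualified. Thus~\eqref{eq:single} gives $h(x\,|\,\cC_u^{(d)})\geq1$. All other terms of $\Phi_d$ are nonnegative, so
\begin{equation}
\Phi_d\geq A.\label{eq:end}
\end{equation}
Adding~\eqref{eq:start},~\eqref{eq:middle} and~\eqref{eq:end} proves~\eqref{eq:converse}.
\end{IEEEproof}

\subsection{Optimality of the Reusable Key Scheme}

\begin{theorem}\label{thm:region}
If every user lies in at most $d$ minimal sets and the girth is at least $2d+4$, then
\begin{equation}
\cM^*=\cM^*_{\rm lin}=\cP.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Theorem~\ref{thm:ach} gives $\cP\subseteq\cM^*_{\rm lin}\subseteq\cM^*$. The set $\cP$ is a rational polyhedron, and it is closed under increasing any coordinate. It is therefore the intersection of the half-spaces $\sum_kw_kM_k\geq\tau(w)$ over all nonnegative rational vectors $w$, where
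\begin{equation}
\tau(w):=\min\Big\{\sum_kw_k\Big(c_k+\sum_{e\ni k}f_{k,e}\Big):\ c_k,f_{k,e}\geq0\ \text{satisfy~\eqref{eq:Pb} and~\eqref{eq:Pc}}\Big\}.
\end{equation}
Attach the multiplier $a_{k,e}$ to~\eqref{eq:Pb} and the multiplier $b_{e,\{j,k\}}$ to~\eqref{eq:Pc}. The dual constraint of $c_k$ is~\eqref{eq:duala}, that of $f_{k,e}$ is~\eqref{eq:dualb}, and the dual objective is $A+L$. By linear programming duality, some admissible rational numbers satisfy $A+L=\tau(w)$. Theorem~\ref{thm:converse} now shows that $\cM^*$ lies in each of these half-spaces.
\end{IEEEproof}

Theorem~\ref{thm:region} gives closed forms in several cases. They are derived in Appendix~\ref{app:cor}.

\begin{corollary}\label{cor:values}
The following statements hold.
\begin{enumerate}
\item For every $d$-regular access structure of girth at least $2d+4$, both the information ratio and the average information ratio equal $(d+1)/2$.
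\item A graph of maximum degree at most $d$ and girth at least $2d+4$ has average information ratio $(|\cE|+\nu^*)/K$, where $\nu^*$ is its fractional matching number.
\item Fix $d$ and $r$. Consider $d$-regular access structures with $K\to\infty$, with minimal sets of size at most $r$, and with $o(K)$ cycles of length less than $2d+4$. Then both ratios converge to $(d+1)/2$. In particular, for a uniformly random $d$-regular graph they converge to this value in probability.
\end{enumerate}
\end{corollary}

For linear schemes, the required girth does not depend on the degree. The proof, in Appendix~\ref{app:linear}, refines the argument that Beimel, G\'al and Paterson~\cite{BGP} used for graphs without short cycles.

\begin{theorem}\label{thm:linear}
If the girth is at least five, then $\cM^*_{\rm lin}=\cP$.
\end{theorem}

Five cannot be replaced by four. Indeed,~\eqref{eq:P} implies $M_k\geq1+f_{k,e}$ whenever $k$ lies in $e$ and in some other minimal set. For the cycle on four users, every point of $\cP$ thus has a coordinate of at least $3/2$. But this cycle is complete bipartite, so it has a linear scheme of ratio $1$.

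\begin{remark}[Relation to known results]
By Remark~\ref{rem:stars}, star covers are optimal for every graph covered by Theorem~\ref{thm:region}, under every weighting of the users. For trees, this was known for the largest share~\cite{CT} and for the average share~\cite{LuFu}.

The $d$-regular graphs of girth greater than $g$ constructed in~\cite{CL19} have a number of vertices given by a tower of exponentials. That paper asks whether its family contains such graphs with about $d^g$ vertices. Theorem~\ref{thm:region} makes membership in the family unnecessary. Erd\H{o}s and Sachs~\cite{ES} showed that $d$-regular graphs of girth at least $g$ exist on at most $4d^g$ vertices. For $g\geq2d+4$, all of them have information ratio $(d+1)/2$.
\end{remark}

\section{Performance Comparison}\label{sec:compare}

Table~\ref{table:compare} considers $d$-regular access structures whose minimal sets all have size $r$. Such structures exist with arbitrarily large girth~\cite{EL}. The first scheme shares the secret independently within each minimal set~\cite{BL}. The second applies the decomposition theorem of~\cite{Stinson} with weight $1/r$ on each star, where the star of a user consists of the minimal sets that contain it.

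\begin{table}[htbp]
\centering
\caption{Ratios for $d$-Regular Structures with Minimal Sets of Size $r$}\label{table:compare}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
$(d,r)$ & Independent sharing & Star decomposition & Reusable key\\ \hline
general & $d$ & $\frac{(r-1)d+1}{r}$ & $\frac{d+1}{2}$\\ \hline
$(3,2)$ & $3$ & $2$ & $2$\\ \hline
$(3,3)$ & $3$ & $7/3$ & $2$\\ \hline
$(10,5)$ & $10$ & $8.2$ & $5.5$\\ \hline
\end{tabular}
\end{table}

The last column is optimal when the girth is at least $2d+4$. For $r=2$ it equals the ratio of the star decomposition. For $r\geq3$ and $d\geq2$ it is strictly smaller. As $r$ grows, the advantage of stars over independent sharing vanishes, while the ratio of the reusable key scheme stays the same.

\section{Conclusions}\label{sec:conclusion}

We characterized the achievable share sizes of every access structure whose girth is at least $2d+4$. A linear scheme in which each user reuses one key across its minimal sets is optimal among all schemes. The converse repeats a single exchange inequality along a schedule that keeps the colluding users unqualified. It remains open whether a girth independent of $d$ suffices for nonlinear schemes, as it does for linear ones.

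\appendix

\subsection{Proof of Lemma~\ref{lem:exchange}}\label{app:exchange}

Let $\mathcal{D}:=\cC\cup(e\setminus\{x\})$. Then
\begin{subequations}
\begin{align}
H(Z_x\,|\,Z_\cC,W)&\stackrel{(a)}{=}H(Z_x\,|\,Z_\cC)\\
&\geq H(Z_x\,|\,Z_{\mathcal{D}})\\
&=H(Z_x\,|\,Z_{\mathcal{D}},W)+H(W\,|\,Z_{\mathcal{D}})-H(W\,|\,Z_{\mathcal{D}},Z_x)\\
&\stackrel{(b)}{=}H(Z_x\,|\,Z_{\mathcal{D}},W)+H(W),
\end{align}
\end{subequations}
where $(a)$ follows from~\eqref{eq:privacy} for $\cC\cup\{x\}$; and $(b)$ follows from~\eqref{eq:privacy} for $\mathcal{D}$ and from~\eqref{eq:correct} for $e$. This proves~\eqref{eq:single}.

Under the additional assumptions, $\mathcal{D}\subseteq\cC'\cup\{y\}$. Hence~\eqref{eq:single} gives
\begin{equation}
h(x\,|\,\cC)\geq h\big(x\,|\,\cC'\cup\{y\}\big)+1.
\end{equation}
Add $h(y\,|\,\cC')$ to both sides. Expanding $H(Z_x,Z_y\,|\,Z_{\cC'},W)$ by the chain rule in both orders gives
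\begin{equation}
h(y\,|\,\cC')+h\big(x\,|\,\cC'\cup\{y\}\big)=h(x\,|\,\cC')+h\big(y\,|\,\cC'\cup\{x\}\big),
\end{equation}
and~\eqref{eq:pair} follows.

\subsection{Proof of Lemma~\ref{lem:girth}}\label{app:girth}

A \emph{walk of length $m$ in $\cF\subseteq\cE$} is a sequence of users $k_0,\ldots,k_m$ in which any two consecutive users lie in a common member of $\cF$. We use the following fact.
\begin{itemize}
\item[(F)] If $e\in\cE\setminus\cF$, and two distinct members of $e$ are joined by a walk of length at most $m$ in $\cF$, then the girth is at most $m+1$.
\end{itemize}
Indeed, a shortest such walk repeats no user and no set, and $e$ closes it into a cycle.

We record the minimal sets from which each coalition was built. In round $0$, put $\cF_v:=\{e\}$ for a right copy $v$ with mark $e$, and $\cF_u:=\emptyset$ for every other copy $u$. When a link with label $e$ between $u$ and $v$ is processed, replace both $\cF_u$ and $\cF_v$ by $\cF_u\cup\{e\}\cup\cF_v$. Let $\cV_u$ consist of $k(u)$ and all members of the sets in $\cF_u$.

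We claim that after round $t$, every copy $u$ has the following properties, where $\cC_u$ is its current coalition.
\begin{itemize}
\item[(P1)] Every user in $\cV_u$ is joined to $k(u)$ by a walk of length at most $t+1$ in $\cF_u$.
\item[(P2)] A set in $\cF_u$ that contains $k(u)$ is the label of a link at $u$ of color at most $t$, or else $u$ is a right copy and the set is its mark.
\item[(P3)] We have $\cC_u\subseteq\cV_u\setminus\{k(u)\}$. Every set in $\cF_u$ has a member outside $\cC_u$. If $u$ is a left copy, this member can be chosen different from $k(u)$.
\end{itemize}

The properties hold after round $0$. They remain true for a copy that is not involved in a round. Now consider a link of color $t$ with label $e$, joining a left copy $u$ of $x$ to a right copy $v$ of $y$. In the induction step, the symbols $\cF$, $\cV$ and $\cC$ denote the values after round $t-1$.

By (P2) and~\eqref{eq:once}, $e\notin\cF_u\cup\cF_v$. Moreover,
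\begin{equation}
\cV_u\cap e=\{x\},\qquad\cV_v\cap e=\{y\},\qquad\cV_u\cap\cV_v=\emptyset.\label{eq:disjoint}
\end{equation}
Otherwise, by (P1), two distinct members of $e$ would be joined by a walk of length at most $2t$ in $\cF_u\cup\cF_v$. By (F), the girth would then be at most $2d+1$.

Property (P1) holds after round $t$, because $e$ joins $x$ to $y$ in one step. Property (P2) holds because, by~\eqref{eq:disjoint}, no set in $\cF_v$ contains $x$ and no set in $\cF_u$ contains $y$.

For (P3), the new coalitions lie in $\cV_u\cup e\cup\cV_v$. By~\eqref{eq:disjoint}, the new coalition of $u$ omits $x$, and that of $v$ omits $y$. Let
\begin{equation}
\mathcal{D}:=\cC_u\cup\cC_v\cup(e\setminus\{y\}).
\end{equation}
This is the new coalition of $v$, and also the new coalition of $u$ with $x$ added. It remains to show that each set in $\cF_u\cup\{e\}\cup\cF_v$ has a member outside $\mathcal{D}$.
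\begin{enumerate}
\item The set $e$ contains $y$, and $y\notin\mathcal{D}$.
\item A set in $\cF_u$ has a member in $\cV_u\setminus(\cC_u\cup\{x\})$. By~\eqref{eq:disjoint}, this member lies in neither $e$ nor $\cC_v$.
\item A set in $\cF_v$ has a member in $\cV_v\setminus\cC_v$. By~\eqref{eq:disjoint}, this member lies in neither $e\setminus\{y\}$ nor $\cC_u$.
\end{enumerate}
This completes the induction.

Now let $t,u,x,e,z$ be as in the lemma, and use the values after round $t$. By (P2), $e\notin\cF_u$. By (P1) and (F), $\cV_u\cap e=\{x\}$. Any two users in $\cV_u\cup e$ are joined through $x$ by a walk of length at most $2t+2$ in $\cF_u\cup\{e\}$. The girth exceeds $2t+3$, and every minimal set has at least two members. So, by (F), every minimal set contained in $\cV_u\cup e$ belongs to $\cF_u\cup\{e\}$.

The set $\cC_u\cup(e\setminus\{z\})$ lies in $\cV_u\cup e$. It does not contain $e$, because $\cC_u\cap e=\emptyset$. It contains no set in $\cF_u$, because each such set has a member in $\cV_u\setminus(\cC_u\cup\{x\})$, and that member is not in $e$. Hence it is unqualified.

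\subsection{Proof of Corollary~\ref{cor:values}}\label{app:cor}

\emph{Part 1.} The numbers
\begin{equation}
w_k=1,\qquad a_{k,e}=\frac1d,\qquad b_{e,\{j,k\}}=\frac{1-1/d}{|e|-1}
\end{equation}
are admissible whenever the degrees are at most $d$. Theorem~\ref{thm:converse} gives
\begin{equation}
\sum_kM_k\geq\frac{d+1}{2d}\sum_{e\in\cE}|e|.\label{eq:incidences}
\end{equation}
For a $d$-regular structure, $\sum_e|e|=dK$. The matching upper bound is in Theorem~\ref{thm:ach}.

\emph{Part 2.} By the proof of Theorem~\ref{thm:region}, the least value of $\sum_kM_k$ is the maximum of $A+L$ with all $w_k=1$. For an edge $e=\{j,k\}$, the best choice of $b_{e,\{j,k\}}$ is $1-\max\{a_{j,e},a_{k,e}\}$. With this choice,
\begin{equation}
A+L=|\cE|+\sum_{e=\{j,k\}\in\cE}\min\{a_{j,e},a_{k,e}\}.
\end{equation}
By~\eqref{eq:duala}, the minima form a fractional matching. Conversely, every fractional matching arises in this way, with $a_{j,e}=a_{k,e}$.

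\emph{Part 3.} Delete one user from each cycle of length less than $2d+4$, together with the minimal sets that contain this user. Discard any user left in no minimal set. Every scheme restricts to a scheme for the remaining structure, whose girth is at least $2d+4$. Each deleted user reduces $\sum_e|e|$ by at most $dr$. Hence~\eqref{eq:incidences} gives $\sum_kM_k\geq(d+1)K/2-o(K)$, and Theorem~\ref{thm:ach} gives the upper bound.

In a uniformly random $d$-regular graph, the expected number of cycles of any fixed length is bounded as $K\to\infty$~\cite{Bollobas}. The last assertion follows by Markov's inequality.

\subsection{Proof of Theorem~\ref{thm:linear}}\label{app:linear}

By Theorem~\ref{thm:ach}, it suffices to show that the share sizes of every linear scheme lie in $\cP$. Let $\mathcal{W}$ be the span of the linear forms that define the secret, and let $B:=\dim\mathcal{W}$. Let $\mathcal{U}_k$ be the span of the forms that define $Z_k$, and put $\mathcal{U}_\cS:=\sum_{k\in\cS}\mathcal{U}_k$. Then $M_k=\dim\mathcal{U}_k/B$. Correctness means that $\mathcal{W}\subseteq\mathcal{U}_e$ for all $e\in\cE$. Privacy means that $\mathcal{W}\cap\mathcal{U}_\cS=\{0\}$ for all unqualified $\cS$.

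For each $e\in\cE$, choose linear maps $\pi_{k,e}:\mathcal{W}\to\mathcal{U}_k$, $k\in e$, such that
\begin{equation}
\sum_{k\in e}\pi_{k,e}(s)=s,\qquad\forall\,s\in\mathcal{W}.\label{eq:decomp}
\end{equation}
Each $\pi_{k,e}$ is injective, because $e\setminus\{k\}$ is unqualified. Define
\begin{equation}
\mathcal{N}_{k,e}:=\Big\{s\in\mathcal{W}:\pi_{k,e}(s)\in\sum_{e'\ni k,\ e'\neq e}\pi_{k,e'}(\mathcal{W})\Big\},
\end{equation}
and put $f_{k,e}:=1-\dim\mathcal{N}_{k,e}/B$ and $c_k:=\max_{e\ni k}(1-f_{k,e})$. Condition~\eqref{eq:Pb} holds by definition.

To verify~\eqref{eq:Pa}, let $e_0$ attain the maximum in $c_k$. Add the spaces $\pi_{k,e}(\mathcal{W})$ one at a time, beginning with $e_0$. The first has dimension $B=(c_k+f_{k,e_0})B$. Each later one raises the dimension by at least $f_{k,e}B$. This gives~\eqref{eq:Pa}.

To verify~\eqref{eq:Pc}, fix distinct $x,y\in e$. It is enough to show that $\mathcal{N}_{x,e}\cap\mathcal{N}_{y,e}=\{0\}$. Let $\Gamma_x$ be the union of $e'\setminus\{x\}$ over all minimal sets $e'\ni x$ with $e'\neq e$. Define $\Gamma_y$ in the same way. We first check that
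\begin{equation}
\cS_x:=\Gamma_x\cup(e\setminus\{x\})\qquad\text{and}\qquad\cS:=\Gamma_x\cup\Gamma_y\cup(e\setminus\{x,y\})
\end{equation}
are unqualified. The set $\cS_x$ omits $x$, and any two of its members are joined by a walk of length at most two in the sets that contain $x$. The set $\cS$ omits both $x$ and $y$, since there is no cycle of length two. Any two of its members are joined by a walk of length at most three in the sets that contain $x$ or $y$. By fact (F) of Appendix~\ref{app:girth}, a minimal set inside $\cS_x$ or $\cS$ would force the girth to be at most four.

Now let $s\in\mathcal{N}_{x,e}$, and write $\pi_{x,e}(s)=\sum_{e'\neq e}\pi_{x,e'}(s_{e'})$. Put $\bar s:=\sum_{e'\neq e}s_{e'}$. By~\eqref{eq:decomp},
\begin{equation}
\pi_{x,e}(s)-\bar s\in\mathcal{U}_{\Gamma_x},\qquad\pi_{x,e}(s)-s\in\mathcal{U}_{e\setminus\{x\}}.
\end{equation}
Thus $s-\bar s\in\mathcal{W}\cap\mathcal{U}_{\cS_x}=\{0\}$, and so $\pi_{x,e}(s)-s\in\mathcal{U}_{\Gamma_x}$.

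If $s$ also lies in $\mathcal{N}_{y,e}$, the same argument gives $\pi_{y,e}(s)-s\in\mathcal{U}_{\Gamma_y}$. Modulo $\mathcal{U}_\cS$, identity~\eqref{eq:decomp} then reads $s+s\equiv s$. Hence $s\in\mathcal{W}\cap\mathcal{U}_\cS=\{0\}$, which proves~\eqref{eq:Pc}.

\end{document}
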